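\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bs}{\mathbb S}
\newcommand{\bt}{\mathbb T}
\newcommand{\bc}{\mathbb C}
\newcommand{\bk}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{Homotopy fixed points on elliptic spaces:\\ the exact class of groups and sharp bounds}
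\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buijs, F\'elix, Huerta and Murillo proved that, if a compact connected Lie group $G$ acts on a rational elliptic space $X$, then the path components of the homotopy fixed point set $X^{hG}$ are elliptic. We determine all the topological groups, with classifying space of finite type, for which this holds. They include every compact Lie group, and for them $X^{hG}$ has finitely many components. For compact connected $G$ we prove the sharp inequality $\dim H^*(X^{hG})\le\dim H^*(\map(BG,X))$, compute the formal dimension of each component, and obtain a converse. We also exhibit a hyperbolic finite $\bs^1$-complex whose homotopy fixed point components have Lusternik--Schnirelmann category at most one.
\end{abstract}

\section*{Introduction}

For a finite $p$-group $G$ and a finite $G$-complex $X$, the generalized Sullivan conjecture \cite{Ca,La} identifies the $p$-completion of the fixed point set with the homotopy fixed point set of the $p$-completion. There is no such identification in characteristic zero, so the finiteness theorems and inequalities of Smith theory do not carry over to
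$$X^{hG}=\map^G(EG,X).$$
This paper is concerned with what replaces them.

Throughout, coefficients are rational unless otherwise indicated, and spaces are taken up to weak equivalence. The letter $G$ stands for a topological group such that $BG$ has the homotopy type of a CW-complex with finite skeleta. Rational spaces are path connected, nilpotent and of finite type over $\bq$. Such a space is \emph{elliptic} if its homotopy and its cohomology have finite total dimension. We regard $X^{hG}$ as the space of sections of the Borel fibration $X\to X_{hG}\to BG$.

The rational study of $X^{h\bs^1}$ goes back to Buijs, F\'elix and Murillo \cite{BFM2}. The closest work to ours is that of Buijs, F\'elix, Huerta and Murillo \cite[Thm.~1]{BFHM}. They show that each component of $X^{hG}$ is elliptic when $X$ is elliptic and $G$ is connected and of the homotopy type of a finite complex. Explicit computations for spheres and projective spaces appear there and, for $G=\bs^3$, in Hao, Liu and Sun \cite{HLS}.

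Our first result replaces the hypothesis on $G$ by a necessary and sufficient condition. If $M$ is a $\bq[\pi_0G]$-module and $\alpha\in H^k(BG;M)$, let $\alpha^2\in H^{2k}(BG;S^2M)$ be its cup square, with values in the symmetric square of $M$. We prove (see Theorem \ref{thm:class} and Corollary \ref{cor:finite}):

\begin{theorem}\label{intro1}
The following are equivalent.
\begin{itemize}
\item[(i)] For every elliptic rational $G$-space $X$, all path components of $X^{hG}$ are elliptic.
\item[(ii)] For every such $X$, the space $X^{hG}$ has finitely many path components, and they are elliptic.
\item[(iii)] For every finite dimensional $\bq[\pi_0G]$-module $M$, every nonzero homogeneous class in $H^*(BG;M)$ has nonzero square.
\end{itemize}
If $\pi_0G$ is finite and $G_0$ is the identity component, (iii) means that $H^*(BG_0)$ has no nonzero nilpotent element. In particular, (ii) holds for all compact Lie groups.
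\end{theorem}

For the groups considered in \cite{BFHM} we turn finiteness into optimal bounds (see Theorem \ref{thm:size}). Write $\fd$ for the top degree of nonzero cohomology, and $t_+=\max(t,0)$.

\begin{theorem}\label{intro2}
Let $G$ be connected, with $H^*(BG)$ a finitely generated polynomial algebra, and let $X$ be an elliptic rational $G$-space. Then
$$|\pi_0(X^{hG})|\le\dim H^{\ev}(X),\qquad \dim H^*(X^{hG})\le \dim H^*(\map(BG,X)).$$
Let $x_i$ and $y_j$ be the even and the odd generators of the minimal model of $X$. Each component $Y$ of $X^{hG}$ satisfies $\dim H^k(Y)\le\dim H^k(\map(BG,X))$ for all $k$, and
\begin{equation}\label{eq:fd}
\fd Y=\sum_{k\ge0}\dim H^k(BG)\Bigl(\sum_j(|y_j|-k)_+-\sum_i(|x_i|-k-1)_+\Bigr).
\end{equation}
\end{theorem}

The second inequality counts the cohomology of all the components together. Thus, as in Smith theory, the trivial action is extremal. Both displayed inequalities are equalities for linear circle actions on $\bc P^n$ with isolated fixed points, and the second one fails for $G=\bz/2$ (Examples \ref{ex:cp} and \ref{ex:z2}). The method also shows that, for tori, the rational Sullivan conjecture is true on path components (see Corollary \ref{cor:torus}).

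\begin{corollary}\label{intro3}
If $\bt$ is a torus and $X$ is a nilpotent, rationally elliptic, finite $\bt$-CW-complex, then $\pi_0(X^\bt)\to\pi_0\bigl((X_\bq)^{h\bt}\bigr)$ is bijective.
\end{corollary}

Finally, there is a converse (see Theorem \ref{thm:converse}).

\begin{theorem}\label{intro4}
Let $G$ be as in Theorem \ref{intro2}, and let $X$ be a rational $G$-space with $\dim H^*(X)<\infty$ and $X^{hG}\neq\emptyset$. Then $X$ is elliptic if and only if some path component of $X^{hG}$ is elliptic.
\end{theorem}

For the circle, \cite[Cor.~2]{BFHM} asserts that $X$ is elliptic as soon as the components of $X^{h\bs^1}$ have finite Lusternik--Schnirelmann category. Proposition \ref{prop:cat} is a counterexample to this assertion. It does not affect the main theorem of that paper.

Section 1 collects the known results that we need. Theorem \ref{intro1} is proved in Section 2 and Theorem \ref{intro2} in Section 3. Section 4 contains Corollary \ref{intro3} and the examples. The converse and the counterexample occupy Section 5.

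\section{Preliminaries: elliptic models and spaces of sections}

Our reference for rational homotopy theory is \cite{FHT}. The \emph{rank} of a rational space is the number of generators of its minimal model. If $\partial$ is an odd derivation of a free graded commutative algebra and $y$ is an odd generator, $\partial_\sigma y$ denotes the part of $\partial y$ which involves only even generators.

\begin{theorem}[Halperin \cite{Hal}; see also {\cite[\S32]{FHT}}]\label{thm:halperin}
Let $(\Lambda V,d)$ be a Sullivan algebra with $\dim V<\infty$, and set $Q=\Lambda V^{\ev}/(d_\sigma V^{\od})$. If $\dim Q<\infty$, then $\dim H(\Lambda V,d)<\infty$. If $(\Lambda V,d)$ is minimal and $\dim H(\Lambda V,d)<\infty$, then $\dim Q<\infty$ and
$$\fd(\Lambda V,d)=\sum_j|y_j|-\sum_i(|x_i|-1),$$
where $\{x_i\}$ and $\{y_j\}$ are homogeneous bases of $V^{\ev}$ and $V^{\od}$.
\end{theorem}

We note two consequences. First, the formula for $\fd$ remains valid if, instead of minimality, we assume that the linear part of $d$ vanishes on $V^{\ev}$. The algebra is then the tensor product of a minimal one and a contractible one generated by pairs $y,dy$ with $y$ odd, and such pairs contribute zero.

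Second, let $X$ be elliptic and let $n\ge1$ be the least degree with $M=H_n(X)\ne0$. Then the homotopy fibre $X'$ of $X\to K(M,n)$ is elliptic and of smaller rank. Indeed, its model is obtained from that of $X$ by killing the cocycles in $V^n$, and this replaces $Q$ by a quotient.

Now let $B$ be a connected CW-complex with finite skeleta, and $p\colon E\to B$ a fibration whose fibre is a rational space of finite rank. Restriction to a sufficiently high skeleton does not change the space of sections $\Sec(p)$. By M\o ller \cite{Mo}, each of its components is a rational space of finite rank. No condition on the action of $\pi_1B$ is required.

For a finite dimensional $\bq[\pi_1B]$-module $M$, let $K_B(M,n)\to B$ be the twisted Eilenberg--Mac Lane fibration, with its zero section. Fibrewise homotopy classes of maps $E\to K_B(M,n)$ correspond to elements of $H^n(E;M)$. The components of the space of sections of $K_B(M,n)$ are indexed by $H^n(B;M)$, and the zero component is
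\begin{equation}\label{eq:K0}
K_0\simeq\prod_{k=1}^nK\bigl(H^{n-k}(B;M),k\bigr).
\end{equation}
Evaluation pulls the fundamental class back to $\sum_j\alpha_j\times z_j\in H^n(B\times K_0;M)$. Here the $\alpha_j$ form a basis of $H^{<n}(B;M)$, and the $z_j$ freely generate $H^*(K_0)$.

We finally recall Haefliger's model. Let $G$ be connected, with $A=H^*(BG)=\bq[a_1,\dots,a_m]$ generated in even degrees. The Borel fibration of a rational $G$-space $X$ has a model
$$(A,0)\longrightarrow(A\otimes\Lambda V,D)\longrightarrow(\Lambda V,d),$$
with $(\Lambda V,d)$ minimal. Fix an ordered homogeneous basis of $V$ such that the differential of each element involves only $A$ and earlier elements. A \emph{retraction} is a morphism $\varphi\colon(A\otimes\Lambda V,D)\to(A,0)$ which is the identity on $A$. Components of $X^{hG}$ correspond to homotopy classes of retractions, and we write $Y_\varphi$ for the component of $\varphi$.

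Let $\tau_\varphi$ be the $A$-algebra automorphism $v\mapsto v+\varphi(v)$, and put $D^\varphi=\tau_\varphi D\tau_\varphi^{-1}$. Then $D^\varphi V\subset A\otimes\Lambda^+V$, and $D^\varphi\equiv d$ modulo $A^+$. The linear part of $D^\varphi$ is denoted by $D_1^\varphi\colon A\otimes V\to A\otimes V$.

Let $W$ be the vector space with basis the symbols $v_\alpha$, where $v$ is a basis element of $V$ and $\alpha$ is a monomial of $A$ with $|\alpha|<|v|$. The degree of $v_\alpha$ is $|v|-|\alpha|$. Define a morphism of $A$-algebras
$$\Phi\colon A\otimes\Lambda V\longrightarrow A\otimes\Lambda W,\qquad \Phi(v)=\sum_{|\alpha|<|v|}\alpha\otimes v_\alpha .$$

\begin{theorem}[\cite{Hae,BS,BFM1}; see {\cite[\S1]{BFHM}}]\label{thm:haefliger}
Suppose $\dim V<\infty$, and write $\Phi(D^\varphi v)=\sum_\alpha\alpha\otimes\omega_{v,\alpha}$. Let $I\subset\Lambda W$ be the ideal generated by the elements $\omega_{v,\alpha}\in W^1$ with $|\alpha|=|v|$. Then $\Lambda W/I$, with differential $v_\alpha\mapsto\omega_{v,\alpha}$, is a Sullivan model of $Y_\varphi$.
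\end{theorem}

Passing to indecomposables and dualizing gives natural identifications
\begin{equation}\label{eq:pi}
\pi_j(Y_\varphi)\cong H_j(C^\varphi),\qquad C^\varphi=\Hom_A\bigl((A\otimes V,D_1^\varphi),A\bigr),\qquad j\ge1.
\end{equation}
Here $C^\varphi_j$ consists of the maps lowering degrees by $j$, and $\pi_1$ is identified with its Malcev Lie algebra. Evaluation at the base point, $Y_\varphi\to X$, corresponds to reduction modulo $A^+$.

\section{The groups that preserve ellipticity}

In this section $B$ is a connected CW-complex with finite skeleta and $\Gamma=\pi_1B$. A \emph{coefficient module} is a finite dimensional $\bq\Gamma$-module. Up to weak equivalence, fibrations over $BG$ are the Borel fibrations of $G$-spaces. The equivalences in Theorem \ref{intro1} are therefore the case $B=BG$ of the following.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{itemize}
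\item[(i)] For every fibration $p\colon E\to B$ with elliptic rational fibre, all components of $\Sec(p)$ are elliptic.
\item[(ii)] For every such $p$, the space $\Sec(p)$ has finitely many components, and they are elliptic.
\item[(iii)] For every coefficient module $M$ and every $0\neq\alpha\in H^k(B;M)$, the class $\alpha^2\in H^{2k}(B;S^2M)$ is nonzero.
\end{itemize}
\end{theorem}

The proof needs two lemmas. To handle all coefficient modules at once we use the algebra $\cO$ of functions $\Gamma\to\bq$ whose translates span a finite dimensional space. This is a familiar device for non simply connected spaces; compare \cite{Su,GHT}. Left translation makes $\cO$ a local system of algebras on $B$. Put
$$H=H^*(B;\cO),$$
and write $\underline M$ for $M$ with the trivial action.

Regard elements of $M\otimes\cO$ as functions $F\colon\Gamma\to M$. Sending $F$ to the function $g\mapsto g^{-1}F(g)$ is an $\cO$-linear isomorphism of local systems
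\begin{equation}\label{eq:untwist}
M\otimes\cO\cong\underline M\otimes\cO.
\end{equation}
Restricting it to constant functions gives an embedding $M\to\underline M\otimes\cO$, compatible with tensor products.

\begin{lemma}\label{lem:reduced}
Assume (iii). Then $H^{\od}(B;M)=0$ and $H^*(B;M)\to\underline M\otimes H$ is injective, for every coefficient module $M$. The algebra $H$ is concentrated in even degrees and is reduced.
\end{lemma}

\begin{proof}
The square of a class of odd degree vanishes in $H^*(B;S^2M)$, by graded commutativity. Hence $H^{\od}(B;M)=0$ for all $M$. Since $\cO$ is a union of coefficient modules and $B$ has finite skeleta, $H^{\od}=0$. Moreover $H^1(\Gamma;M)=0$ for all $M$, so every coefficient module is semisimple. The same is then true of every union of coefficient modules.

There is a second action of $\Gamma$ on $\underline M\otimes\cO$, given by $(\gamma*F)(g)=\gamma F(g\gamma)$. It commutes with left translation, is locally finite, and has the embedded copy of $M$ as its invariants. By semisimplicity, taking invariants commutes with the cohomology of the cellular cochain complex. Thus
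$$H^*(B;M)=(M\otimes H)^\Gamma,$$
compatibly with products, where $\Gamma$ acts on $H$ through right translation on $\cO$. This gives the injectivity.

Suppose that $H$ is not reduced. The orbit of a nonzero homogeneous nilpotent element spans a finite dimensional $\Gamma$-stable subspace $N$, some power of which is zero. Replacing $N$ by its last nonzero power, we may assume $N\cdot N=0$. Let $\{h_i\}$ be a basis of $N$ and $\{m_i\}$ the dual basis of $M=N^*$. Then $\alpha=\sum m_i\otimes h_i$ is a nonzero element of $(M\otimes H)^\Gamma$, and $\alpha^2=\sum m_im_j\otimes h_ih_j=0$. This contradicts (iii).
\end{proof}

Since $H$ is reduced, its localization $H_\fp$ at a minimal prime $\fp$ is a field, and $H$ embeds in the product of these fields. This does not require $H$ to be Noetherian.

\begin{lemma}\label{lem:algebraic}
Assume (iii), and let $X\to E\to B$ be a fibration with $\dim H^*(X)<\infty$. For each minimal prime $\fp$ of $H$, the algebra $H^*(E;\cO)_\fp$ is finite dimensional over $H_\fp$. In particular, each of its elements is a root of a monic polynomial over $H_\fp$.
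\end{lemma}

\begin{proof}
By \eqref{eq:untwist}, the row $E_2^{*,q}=H^*(B;H^q(X)\otimes\cO)$ of the Serre spectral sequence is a free $H$-module of rank $\dim H^q(X)$. If $F^\bullet$ is the Serre filtration, the spaces $\bigoplus_nF^{n-q}H^n(E;\cO)$ form a finite filtration of $H^*(E;\cO)$ by $H$-submodules, indexed by $q$. Its quotients are the rows $E_\infty^{*,q}$, which are subquotients of the $E_2^{*,q}$. Now localize at $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (ii) implies (i).

\smallskip
\emph{(i) implies (iii).} Suppose that $0\ne\alpha\in H^k(B;M)$ and $\alpha^2=0$. Then $k\geq1$. Put $n=k+2$. If $k$ is odd, let $E=K_B(M,n)$, whose fibre is a product of odd rational spheres. If $k$ is even, let $E$ be the fibrewise homotopy fibre of the squaring map
\begin{equation}\label{eq:square}
K_B(M,n)\longrightarrow K_B(S^2M,2n).
\end{equation}
In this case the fibre of $p\colon E\to B$ has a model with even generators $x_i$, odd generators $y_{ij}$ for $i\le j$, and $dy_{ij}=x_ix_j$. It is elliptic by Theorem \ref{thm:halperin}.

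Let $z$ generate $H^2(K(\bq,2))$. The class $\alpha\times z$ has zero square. In both cases it therefore defines a fibrewise map $B\times K(\bq,2)\to E$, whose adjoint is a map $f\colon K(\bq,2)\to Y$ into a component of $\Sec(p)$. By construction, $\alpha\times z$ lies in the image of $H^*(B;M)\otimes H^*(Y)$ under $1\otimes f^*$. As $\alpha\neq0$, the class $z$ lies in the image of $f^*$. Hence $H^*(Y)$ is infinite dimensional.

\smallskip
\emph{(iii) implies (ii).} We argue by induction on the rank of the fibre $X$, the case of rank zero being trivial. We may assume that $p$ has a section $\sigma$. Let $n\ge1$ be the least degree with $M=H_n(X)\neq0$, and view $M$ as a coefficient module. Because there is a section, the fundamental class of $X$ survives in the Serre spectral sequence. It therefore extends to a class $\iota\in H^n(E;M)$, which we normalize by $\sigma^*\iota=0$.

Represent $\iota$ by a fibration $E\to K_B(M,n)$ over $B$, and let $p'\colon E'\to B$ be the preimage of the zero section. The fibre of $p'$ is the space $X'$ of Section 1, so the induction hypothesis applies to $p'$. We have a fibration sequence
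\begin{equation}\label{eq:fibseq}
\Sec(p')\longrightarrow\Sec(p)\longrightarrow\Sec K_B(M,n).
\end{equation}
After choosing a basis of $M$, the image of $\iota$ in $\underline M\otimes H^n(E;\cO)$ is a finite family of classes $u_l\in H^n(E;\cO)$.

We first count components. We claim that the classes $\tau^*\iota\in H^n(B;M)$, for $\tau\in\Sec(p)$, form a finite set. Being finite dimensional, $H^n(B;M)$ embeds in $\bigoplus_\fp\underline M\otimes H_\fp$ for some finite set of minimal primes $\fp$. By Lemma \ref{lem:algebraic}, each $\tau^*u_l$ is a root, in the field $H_\fp$, of a monic polynomial independent of $\tau$. This proves the claim.

By \eqref{eq:fibseq}, the components on which $\tau^*\iota=0$ all come from $\pi_0\Sec(p')$, so they are finite in number. Any other value $\tau^*\iota$ is treated in the same way, with $\tau$ in place of $\sigma$ and $\iota-p^*\tau^*\iota$ in place of $\iota$. Hence $\pi_0\Sec(p)$ is finite.

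It remains to show that the component $Y$ of the arbitrary section $\sigma$ has finite dimensional cohomology. Let $K_1$ be the covering of the space $K_0$ in \eqref{eq:K0} which corresponds to the image of $\pi_1Y$. From \eqref{eq:fibseq} we get a fibration sequence
$$Y'\longrightarrow Y\longrightarrow K_1,$$
where $Y'$ is a component of $\Sec(p')$. By induction, $\dim H^*(Y')<\infty$.

Suppose that $n$ is odd. By Lemma \ref{lem:reduced}, only odd $k$ contribute to \eqref{eq:K0}. The image of $\pi_1Y$ is divisible, hence a vector subspace of $\pi_1K_0$. So $K_1$ is a finite product of odd rational spheres, circles included. Since $Y$ and $K_1$ are nilpotent, $\pi_1K_1$ acts nilpotently on $H^*(Y')$ \cite[Ch.~II, \S\S4--5]{BK}. The Serre spectral sequence gives $\dim H^*(Y)<\infty$.

Suppose that $n$ is even. Now only even $k$ contribute, so $K_1=K_0$ is simply connected and $H^*(K_0)$ is the polynomial algebra on the classes $z_j$. By the Serre spectral sequence, $H^*(Y)$ is a finitely generated module over it. It suffices to prove that the $z_j$ vanish in the quotient $R$ of $H^*(Y)$ by its ideal of nilpotent elements.

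Let $e\colon B\times Y\to E$ be the evaluation, and let $f_l\in H\otimes R$ be the image of $e^*u_l$. Since $e^*\iota=\sum\alpha_j\times z_j$, we have $f_l\in H\otimes R^+$. Since the $\alpha_j$ remain linearly independent in $\underline M\otimes H$, it is enough to show that every $f_l$ is zero.

If $f_l\ne0$, choose a minimal prime $\fp$ such that the image $f$ of $f_l$ in $H_\fp\otimes R^+$ is nonzero. Let $g$ be the nonzero component of $f$ of highest degree in $R$. By Lemma \ref{lem:algebraic}, $f$ is a root of a monic polynomial over $H_\fp$, say of degree $N$. The component of highest $R$-degree in this equation is $g^N=0$. But $H_\fp\otimes R$ is reduced, because $R$ is reduced and the characteristic is zero. This contradiction finishes the proof.
\end{proof}

\begin{corollary}\label{cor:finite}
If $\pi_0G$ is finite, the conditions of Theorem \ref{intro1} hold if and only if $H^*(BG_0)$ is reduced. In particular, they hold for every compact Lie group.
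\end{corollary}

\begin{proof}
Here $\cO$ consists of all functions on $\Gamma$, so $H=H^*(BG_0)$. Lemma \ref{lem:reduced} gives one implication. Conversely, let $\alpha=\sum m_i\otimes h_i\in(M\otimes H)^\Gamma=H^*(BG;M)$, with $\{m_i\}$ a basis of $M$. If $\alpha^2=0$, the coefficient of $m_i^2$ gives $h_i^2=0$. Hence $\alpha=0$ when $H$ is reduced. For compact Lie groups, $H^*(BG_0)$ is polynomial.
\end{proof}

\begin{example}
The conditions hold for the infinite unitary group, and fail for $\bz$ and for $\Omega\bs^2$. They also hold for Thompson's discrete group $T$. This group is infinite, simple and has a classifying space with finite skeleta \cite{Br}. Finitely generated linear groups are residually finite, so all its coefficient modules are trivial. Its rational cohomology $\bq[\alpha,\chi]/(\alpha\chi)$ \cite{GS} is reduced.
\end{example}

\section{The size of the homotopy fixed point set}

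In this section $G$ is connected, $A=H^*(BG)=\bq[a_1,\dots,a_m]$, and $X$ is an elliptic rational $G$-space. We keep the notation of Theorem \ref{thm:haefliger}.

\begin{theorem}\label{thm:size}
The space $\map(BG,X)$ is path connected and elliptic, and:
\begin{itemize}
\item[(i)] $X^{hG}$ has at most $\dim H^{\ev}(X)$ path components;
\item[(ii)] each component $Y$ has formal dimension \eqref{eq:fd}, and satisfies
$$\dim H^k(Y)\le\dim H^k(\map(BG,X))\quad\text{for all }k;$$
\item[(iii)] $\dim H^*(X^{hG})\le\dim H^*(\map(BG,X))$.
\end{itemize}
\end{theorem}

The proof takes up the rest of the section. We shall give the $a_i$ numerical values, as in the approach to fixed point sets by deformation of algebras in \cite{AP}. The additional ingredient is that the affine substitutions $a_i\mapsto c_i+sa_i$ act on Haefliger's model. They allow us to place all the components of $X^{hG}$ in a single deformation of the model of $\map(BG,X)$.

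By Theorem \ref{thm:halperin} and the graded Nakayama lemma, $A[V^{\ev}]/(D_\sigma V^{\od})$ is a finite $A$-module. For each even basis element $x$ there is therefore a monic polynomial $P_x\in A[T]$ with $P_x(x)\in(D_\sigma V^{\od})$. This gives the following fact, which also applies to each $D^\varphi$ with its own polynomials.
\begin{itemize}
\item[$(*)$] If $\psi$ is a ring homomorphism from $A\otimes\Lambda V$ to a commutative ring, and $\psi$ kills $V^{\od}$ and the image of $D$, then $\psi(x)$ is a root of $\psi(P_x)$.
\end{itemize}

\begin{lemma}\label{lem:rigid}
There are finitely many retractions, and distinct retractions are not homotopic. For each retraction $\varphi$ we have $D_1^\varphi(V^{\ev})=0$.
\end{lemma}

\begin{proof}
Finiteness follows from $(*)$, since $A$ is a domain. An element of $A[t]$ which is integral over $A$ belongs to $A$. Given a homotopy of retractions $A\otimes\Lambda V\to A\otimes\Lambda(t,dt)$, set $dt=0$ and apply $(*)$. The resulting map into $A[t]$ is independent of $t$, so the two retractions are equal.

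Fix an odd basis element $y$, and let $\theta=\partial/\partial y$. The even $A$-linear derivation $\delta=D^\varphi\theta+\theta D^\varphi$ commutes with $D^\varphi$. For each basis element $v$, the element $\delta v=\theta D^\varphi v$ involves only earlier basis elements, so $\delta$ is locally nilpotent. Let $\varepsilon\colon A\otimes\Lambda V\to A$ be the $A$-algebra map which kills $V$. Then
$$\psi=\varepsilon\circ\exp(t\delta)\colon A\otimes\Lambda V\longrightarrow A[t]$$
kills $V^{\od}$ and the image of $D^\varphi$. By $(*)$, $\psi(x)$ is independent of $t$ for even $x$. Its coefficient of $t$ is $\varepsilon\theta D^\varphi x$, which is the coefficient of $y$ in $D_1^\varphi x$.
\end{proof}

For the trivial action we can take each $P_x$ to be a power of $T$. There is then just one retraction, so $\map(BG,X)$ is connected. It is elliptic by Theorem \ref{intro1}. If $X^{hG}$ is empty there is nothing more to prove, so we assume that a retraction exists.

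Given $c\in\bq^m$ and a scalar $s$, let $h$ be the endomorphism of $A$ defined by $h(a_i)=c_i+sa_i$. It preserves each subspace $A^{<k}$. Define an algebra map
$$\Phi_h\colon A\otimes\Lambda V\longrightarrow A\otimes\Lambda W,\qquad \Phi_h(a_i)=h(a_i),\quad\Phi_h(v)=\Phi(v).$$
We claim that
\begin{equation}\label{eq:degree}
\Phi_h(D^\varphi v)\in A^{<|v|}\otimes\Lambda W .
\end{equation}
Let $a\,u_1\cdots u_p$ be a monomial of $D^\varphi v$, with $a\in A$, $u_i\in V$ and $p\geq1$. Its degree is $|v|+1$. Each $\Phi(u_i)$ has $A$-degree at most $|u_i|-1$, which settles the case $p\ge2$. If $p=1$, then $v$ is odd by Lemma \ref{lem:rigid}. So $u_1$ is even and $\Phi(u_1)$ has $A$-degree at most $|u_1|-2$. This proves \eqref{eq:degree}.

We may therefore define an odd derivation $\partial^\varphi_{c,s}$ of $\Lambda W$ by
$$\sum_{|\alpha|<|v|}\alpha\otimes\partial^\varphi_{c,s}v_\alpha=\Phi_h(D^\varphi v).$$
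Equivalently, $(1\otimes\partial^\varphi_{c,s})\Phi_h=\Phi_hD^\varphi$. It follows that $\partial^\varphi_{c,s}$ has square zero. Its coefficients are polynomial in $s$. In general it respects only the $\bz/2$-grading, but it has degree one when $c=0$.

By \eqref{eq:degree}, the ideal $I$ of Theorem \ref{thm:haefliger} is zero. Hence
$$(\Lambda W,\partial^\varphi_{0,1})\ \text{ is a model of }Y_\varphi .$$
Since $D^\varphi\equiv d$ modulo $A^+$, the differential $\partial^\varphi_{0,0}$ depends neither on $\varphi$ nor on the action. Denote it by $\partial_0$. Comparison with the trivial action shows that
$$(\Lambda W,\partial_0)\ \text{ is a model of }\map(BG,X).$$

By a \emph{zero} of a differential $\partial$ on $\Lambda W$ we mean a common zero, over the algebraic closure $\overline\bq$, of the polynomials $\partial_\sigma W^{\od}\subset\bq[W^{\ev}]$.

\begin{lemma}\label{lem:family}
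For every $s\in\overline\bq$, the differential $\partial^\varphi_{c,s}$ has finitely many zeros, and the origin is one of them. If $s\ne0$, the origin is the only zero, and $\partial^\varphi_{c,s}$ is conjugate to $\partial^\varphi_{0,1}$ by a linear automorphism of $W$, with scalars in $\bq(s)$. This automorphism preserves parity, and preserves degrees when $c=0$.
\end{lemma}

\begin{proof}
The origin is a zero because $D^\varphi V\subset A\otimes\Lambda^+V$. Any zero $z$ gives a homomorphism $\Lambda W\to\overline\bq$ which kills $W^{\od}$ and the image of $\partial^\varphi_{c,s}$. Compose it with $\Phi_h$ and apply $(*)$. We find that, for each even $x$, the polynomial $\sum_\alpha z(x_\alpha)\alpha$ is a root of a fixed monic polynomial over the domain $\overline\bq\otimes A$. So there are finitely many zeros. The zero set of $\partial^\varphi_{0,1}$ is also stable under the scaling given by the positive grading of $W$, hence reduces to the origin.

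If $s\ne0$, then $h$ restricts to an automorphism of each $A^{<k}$. Define a linear automorphism $g$ of $W$ by $\sum h(\alpha)\otimes v_\alpha=\sum\alpha\otimes g(v_\alpha)$. It preserves parity, and it is diagonal when $c=0$. Checking on generators gives $(h\otimes1)\Phi=(1\otimes g)\Phi_h$. Therefore
$$(1\otimes\partial^\varphi_{0,1}g)\Phi_h=(h\otimes1)\Phi D^\varphi=(1\otimes g\,\partial^\varphi_{c,s})\Phi_h .$$
Evaluating on $V$ yields $\partial^\varphi_{0,1}g=g\,\partial^\varphi_{c,s}$.
\end{proof}

We need one more lemma. Its first two parts use Halperin's odd spectral sequence \cite{Hal} in the $\bz/2$-graded setting.

\begin{lemma}\label{lem:local}
Let $\bk$ be a field of characteristic zero or the ring $\bq[s]$. Let $U$ be a finite dimensional, positively graded vector space, and $\partial$ an odd $\bk$-linear derivation of $\mathcal A=\bk\otimes\Lambda U$ with $\partial^2=0$. Put $S=\bk[U^{\ev}]$ and $J=(\partial_\sigma U^{\od})\subset S$.
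\begin{itemize}
\item[(a)] If $\Sigma\subset S$ is multiplicative and $\Sigma^{-1}(S/J)$ is a finite $\bk$-module, then so is $H(\Sigma^{-1}\mathcal A)$.
\item[(b)] If $\bk$ is a field and $\dim S/J<\infty$, then $H(\mathcal A)\cong\prod_\fm H(\mathcal A_\fm)$, where $\fm$ runs over the maximal ideals of $S$ containing $J$. Each factor is a nonzero algebra.
\item[(c)] Suppose that $\bk$ is a field and that $\partial$ is the sum of a differential $\partial'$ of degree one and of terms of smaller degree. Then $\dim H(\mathcal A,\partial)\le\dim H(\mathcal A,\partial')$, in each parity.
\end{itemize}
\end{lemma}

\begin{proof}
The derivation $\partial$ extends to all the localizations. Regard each $\bz/2$-graded complex as a $2$-periodic one. In its $n$-th term, give a monomial the weight $n$ plus its number of odd generators. The differential does not decrease weight, and the resulting filtration is finite in each term. The first page of the spectral sequence is the Koszul homology of $\partial_\sigma U^{\od}$ over $\Sigma^{-1}S$. This is a finite module over $\Sigma^{-1}(S/J)$, which proves (a).

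In (b), the Koszul homology has finite length, so the algebra map $\mathcal A\to\prod_\fm\mathcal A_\fm$ is an isomorphism on first pages. It is therefore a quasi-isomorphism. The projection $\mathcal A_\fm\to S/\fm$ kills all boundaries, so $1$ is not a boundary.

For (c), filter the $n$-th term increasingly by degree minus $n$. This filtration is exhaustive and bounded below, and the first page is $H(\mathcal A,\partial')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The retractions form a finite set and are determined by the polynomials $\varphi(x)\in A$. We can thus choose $c\in\bq^m$ such that the points $\bigl(\varphi(x)(c)\bigr)_x$ are pairwise distinct.

\smallskip
(i) Substituting $a_i=c_i$ in $D$ gives a differential $D_c$ on $\Lambda V$. By $(*)$ it has finitely many zeros, and the points just chosen are among them. Each factor in Lemma \ref{lem:local}(b) has a nonzero even part. Together with Lemma \ref{lem:local}(c), this gives
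$$|\pi_0(X^{hG})|\le\dim H^{\ev}(\Lambda V,D_c)\le\dim H^{\ev}(X).$$

(ii) By Lemma \ref{lem:rigid}, the linear part of $\partial^\varphi_{0,1}$ vanishes on $W^{\ev}$. Halperin's formula therefore applies to $(\Lambda W,\partial^\varphi_{0,1})$, and summing over the generators $v_\alpha$ gives \eqref{eq:fd}.

The complexes $(\Lambda W,\partial^\varphi_{0,s})$ are graded, finite dimensional in each degree, and polynomial in $s$. By Lemma \ref{lem:family} they compute $H^*(Y_\varphi)$ for $s\ne0$. For $s=0$ they compute $H^*(\map(BG,X))$. The ranks of the differentials can only drop at $s=0$, which gives the inequalities.

\smallskip
(iii) Let $\fm_0$ be the maximal ideal of the origin in $\bq[W^{\ev}]$. We first show that, for each retraction $\varphi$,
\begin{equation}\label{eq:step1}
\dim H^*(Y_\varphi)\le\dim H\bigl((\Lambda W)_{\fm_0},\partial^\varphi_{c,0}\bigr).
\end{equation}
Treat $s$ as an indeterminate, and consider $\partial^\varphi_{c,s}$ on $\bq[s]\otimes\Lambda W$. In the notation of Lemma \ref{lem:local}, let $\fn=(W^{\ev})\subset S$ and $\Sigma=1+\fn$. By Lemma \ref{lem:family}, the zero set of $J$ is the disjoint union of the line defined by $\fn$ and a finite set lying over $s=0$. Accordingly $S/J=S_1\times S_2$, where $\fn S_1$ is nilpotent and $\fn S_2=S_2$. Hence $\Sigma^{-1}(S/J)=S_1$, which is finite over $\bq[s]$.

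By Lemma \ref{lem:local}(a), the torsion free complex $\mathcal C=\Sigma^{-1}(\bq[s]\otimes\Lambda W)$ has finitely generated cohomology over $\bq[s]$, say of rank $r$. For $\lambda\in\bq$, the exact sequence of multiplication by $s-\lambda$ gives
$$\dim H\bigl(\mathcal C/(s-\lambda)\mathcal C\bigr)\ge r,$$
with equality for all but finitely many $\lambda$. This quotient complex is $\bigl((\Lambda W)_{\fm_0},\partial^\varphi_{c,\lambda}\bigr)$. For $\lambda\ne0$ its cohomology is $H^*(Y_\varphi)$, by Lemmas \ref{lem:family} and \ref{lem:local}(b). Thus $r=\dim H^*(Y_\varphi)$, and the case $\lambda=0$ is \eqref{eq:step1}.

Next, change variables so that one retraction $\varphi_0$ vanishes on $V$. This does not affect the choice of $c$. Then $D=D^{\varphi_0}$, and we put $\partial_c=\partial^{\varphi_0}_{c,0}$. For any retraction $\varphi$, let $t_\varphi$ be the automorphism of $\Lambda W$ which adds the scalar $\varphi(v)(c)$ to the generator $v_\alpha$ with $\alpha=1$, and fixes the other generators. For $h(a_i)=c_i$ we have $\Phi_h\tau_\varphi=(1\otimes t_\varphi)\Phi_h$. Since $D^\varphi\tau_\varphi=\tau_\varphi D$, it follows that
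$$\partial^\varphi_{c,0}\,t_\varphi=t_\varphi\,\partial_c .$$
So the complex on the right of \eqref{eq:step1} is isomorphic to the localization of $(\Lambda W,\partial_c)$ at the zero $t_\varphi^{-1}(\fm_0)$. By the choice of $c$, these zeros are pairwise distinct. Lemma \ref{lem:local}(b) now gives
$$\dim H^*(X^{hG})=\sum_\varphi\dim H^*(Y_\varphi)\le\dim H(\Lambda W,\partial_c).$$

Finally, a monomial of $Dv$ with coefficient in $A^k$ contributes terms of degree $|v_\alpha|+1-k$ to $\partial_cv_\alpha$. Hence $\partial_c$ is the sum of $\partial_0$ and of terms of smaller degree. By Lemma \ref{lem:local}(c),
$$\dim H(\Lambda W,\partial_c)\le\dim H(\Lambda W,\partial_0)=\dim H^*(\map(BG,X)).\qedhere$$
\end{proof}

\section{Torus actions and sharpness}

For a nilpotent $\bt$-complex $X$, we let $X_\bq$ carry the action obtained by rationalizing the Borel fibration fibrewise.

\begin{corollary}\label{cor:torus}
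Let $X$ be a nilpotent, rationally elliptic, finite $\bt$-CW-complex. The natural map $\pi_0(X^\bt)\to\pi_0\bigl((X_\bq)^{h\bt}\bigr)$ is a bijection.
\end{corollary}

\begin{proof}
Let $\bk$ be the field of fractions of $A$. The Borel localization theorem \cite[Ch.~3]{AP} says that restriction to the fixed point set is an isomorphism of algebras
$$H(\bk\otimes\Lambda V,D)=\bk\otimes_AH^*(X_{h\bt})\cong\bk\otimes H^*(X^\bt).$$
Fixed points in different components therefore induce different homomorphisms $H^*(X_{h\bt})\to A$, and their sections are not homotopic. This proves injectivity.

Distinct retractions are distinct zeros of $D$ over $\bk$. By Lemma \ref{lem:local}(b), the algebra on the left is a product of at least $|\pi_0((X_\bq)^{h\bt})|$ nonzero algebras. The algebra on the right is a product of exactly $|\pi_0(X^\bt)|$ local ones. This proves surjectivity.
\end{proof}

For the circle, formula \eqref{eq:fd} takes a simple form. If $|x_i|=2p_i$ and $|y_j|=2q_j-1$, then every component of $X^{h\bs^1}$, for every action, has formal dimension
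$$\sum_jq_j^2-\sum_ip_i^2 .$$

\begin{example}\label{ex:cp}
Let $\bs^1$ act linearly on $\bc P^n$ with distinct weights $\lambda_0,\dots,\lambda_n$, and let $X=\bc P^n_\bq$. The model has $Dx=0$ and $Dy=\prod_i(x-\lambda_ia)$, so there are $n+1=\dim H^{\ev}(X)$ retractions. The space $W$ is spanned by one generator $x$ of degree $2$ and by $y_{a^k}$ for $0\le k\le n$. For each retraction, the differential of $y_{a^n}$ is a nonzero multiple of $x$. Each component is therefore rationally $\bs^3\times\bs^5\times\dots\times\bs^{2n+1}$, as in \cite{BFHM}. On the other hand,
$$\map(B\bs^1,X)\simeq_\bq\bc P^n\times\bs^1\times\bs^3\times\dots\times\bs^{2n-1}.$$
Both sides of Theorem \ref{thm:size}(iii) equal $(n+1)2^n$. Thus (i) and (iii) are attained by nontrivial actions.
\end{example}

\begin{example}\label{ex:z2}
Theorem \ref{thm:size}(iii) does not extend to disconnected groups. Let $G=\bz/2$ act on $M=\bq^2$ by $-1$, and let $X$ be the $G$-space defined by the fibrewise homotopy fibre of \eqref{eq:square}, with $n=2$. Its model is $\Lambda(x_1,x_2,y_{11},y_{12},y_{22})$ with $dy_{ij}=x_ix_j$. Its cohomology has dimension $6$, and $\map(BG,X)\simeq X$. However, $H^*(BG;M)=0$ and $S^2M$ is a trivial module. Hence $X^{hG}\simeq K(\bq^3,3)$, whose cohomology has dimension $8$.
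\end{example}

\section{Actions on hyperbolic spaces}

We keep the hypotheses of Section 3 on $G$, but allow $X$ to have infinite rank. Formula \eqref{eq:pi} still holds. Indeed, $X^{hG}$ is the homotopy limit of the spaces of sections of the fibrewise Postnikov stages, which are modelled by $A\otimes\Lambda V^{\le r}$. The complex $C^\varphi$ is the inverse limit of the corresponding complexes. All the $\lim^1$ terms involved vanish, because they come from towers of finite dimensional vector spaces.

\begin{theorem}\label{thm:converse}
Let $X$ be a rational $G$-space, $Y$ a component of $X^{hG}$, and $N\ge2$. Then $\pi_{\ge N}(Y)=0$ if and only if $\pi_{\ge N}(X)=0$. Consequently, if $\dim H^*(X)<\infty$, then $Y$ is elliptic if and only if $X$ is.
\end{theorem}

\begin{proof}
Write $Y=Y_\varphi$. If $V^{\ge N}=0$, then $C^\varphi_j=0$ for $j\ge N$, and so $\pi_{\ge N}(Y)=0$. For the converse, put
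$$C(i)=\Hom_A\bigl((A\otimes V,D_1^\varphi),\,A/(a_1,\dots,a_i)\bigr),\qquad 0\le i\le m.$$
Multiplication by $a_i$ is injective on $C(i-1)$, with cokernel $C(i)$. We obtain exact sequences
$$H_j\bigl(C(i-1)\bigr)\longrightarrow H_j\bigl(C(i)\bigr)\longrightarrow H_{j+|a_i|-1}\bigl(C(i-1)\bigr).$$
If $H_{\ge N}(C(0))=\pi_{\ge N}(Y)$ vanishes, then so does $H_{\ge N}(C(m))$, by induction on $i$. By minimality, $C(m)=\Hom(V,\bq)$ has zero differential. Hence $V^{\ge N}=0$. The last assertion follows from this and Theorem \ref{intro1}.
\end{proof}

Ellipticity of $Y$ cannot be weakened here to finiteness of its category, even if all components are taken into account.

\begin{proposition}\label{prop:cat}
Let $\bs^1$ act on $X=\bs^1_+\wedge\bs^3$ by rotation of the first factor. Then $X\simeq\bs^3\vee\bs^4$ is a simply connected, rationally hyperbolic, finite $\bs^1$-complex with a fixed point. Every component $Y$ of $(X_\bq)^{h\bs^1}$ is simply connected and has $\cat Y\le1$.
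\end{proposition}

\begin{proof}
The complex $X$ is obtained by attaching a free cell $\bs^1\times D^3$ to a fixed point, so $X_{h\bs^1}\simeq\bc P^\infty\vee\bs^3$. The rational homotopy Lie algebra of this wedge is generated by $e$ and $z$, of degrees $1$ and $2$, with the single relation $[e,e]=0$. The homotopy Lie algebra $L$ of $X$ is the ideal generated by $z$, which is free on $z$ and $[e,z]$.

The derivation $\ad e$ of $L$ has square zero, and it is exact. To see this, consider the derivation of $L$ given by $[e,z]\mapsto z$ and $z\mapsto0$. Its graded commutator with $\ad e$ is multiplication by the bracket length in these two generators.

Choose the model $(\bq[a]\otimes\Lambda V,D)$ so that the retraction of the fixed point vanishes on $V$. It is then the minimal model of $\bc P^\infty\vee\bs^3$. The quadratic part of its differential is dual to the Whitehead product \cite[Prop.~13.16]{FHT}. Hence the coefficient of $a$ in the linear part of $D$ is dual, up to sign, to $\ad e$. Since $V^{\le2}=0$, every retraction $\varphi$ maps $V$ into $(a^2)$. The coefficient of $a$ in $D_1^\varphi$ is therefore the same for all $\varphi$.

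An element of $C^\varphi_j$ is a formal series $\sum_{k\ge0}a^kc_k$, with $c_k\in\pi_{j+2k}(X_\bq)$. The differential has the form $a\theta+a^2(\cdots)$, where $\theta$ is exact. If a cycle begins with $a^kc_k$ and $k\ge1$, then $\theta c_k=0$, so $c_k=\theta b$ for some $b$. Subtracting the boundary of $a^{k-1}b$ leaves a cycle divisible by $a^{k+1}$. This process converges in $C^\varphi$. Thus every cycle divisible by $a$ is a boundary.

By \eqref{eq:pi}, the evaluation $Y_\varphi\to X_\bq$ is injective on all homotopy groups. In particular, $Y_\varphi$ is a simply connected rational space of finite type. The Mapping Theorem \cite[Thm.~28.6]{FHT} states that rational category does not increase from target to source along such a map. Hence $\cat Y_\varphi\le\cat X_\bq=1$.
\end{proof}

\begin{remark}
Two forms of the converse are not settled here. We do not know whether, for $G$ compact connected and $X$ finite, the condition $\dim H^*(Y)<\infty$ alone forces $X$ to be elliptic. Nor do we know whether Theorem \ref{intro4} holds for all disconnected compact Lie groups.
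\end{remark}

\end{document}
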